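\documentclass{article}

\usepackage[a4paper, margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools, bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\step}[1]{\par\addvspace{\medskipamount}\noindent\textbf{#1.}\enspace\ignorespaces}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\newcommand{\defeq}{\coloneqq}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
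\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\diff}{\mathop{}\!d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tr}{tr}

\title{Colourings of bipartite double covers and Zhao's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bipartite double cover $G\times K_2$ of a graph $G$ has at least as many independent sets as two disjoint copies of $G$. In 2011, Zhao conjectured that the same is true for proper colourings, i.e., that
\[
    \hom(G,K_q)^2\le \hom(G\times K_2,K_q)
\]
for every graph $G$ and every $q$. We disprove this conjecture for every $q\ge3$. We also prove that the inequality does hold once $q$ exceeds an absolute constant times the maximum degree of $G$, and that this condition is best possible up to the constant, even for regular graphs.

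We further determine all unweighted antiferromagnetic graphs $H$ for which $\hom(G,H)^2\le\hom(G\times K_2,H)$ holds for every $G$. They are exactly those that encode weighted semiproper colourings with at most two proper colours.
\end{abstract}

\section{Introduction}

Independent sets and proper colourings are the two basic examples of antiferromagnetic spin systems, and both are counted by graph homomorphisms. For a finite simple graph $G$ and a graph $H$ with nonnegative edge weights, possibly with loops, let
\[
    \hom(G,H)\defeq\sum_{\sigma\colon V(G)\to V(H)}\ \prod_{uv\in E(G)}H(\sigma(u),\sigma(v)).
\]
The graph $H$ is \emph{antiferromagnetic} if its matrix of weights has at most one positive eigenvalue. The complete graph $K_q$ is an example. So is $K_{q+1}^\circ$, the complete graph on $q+1$ vertices with one loop, which encodes \emph{semiproper colourings} with $q$ proper colours and one free colour. For $q=1$, these are the independent sets.

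The lower bounds for these counts in terms of the degrees of $G$ are now well understood. Lee and Seo~\cite{LS26a} proved that cliques are the minimisers for semiproper colourings with at most two proper colours. They conjectured the same for every antiferromagnetic $H$, and later proved their conjecture~\cite{LS26b}. For upper bounds, the guiding principle has been that antiferromagnetic models favour bipartite graphs. Its most direct formulation is the \emph{bipartite swapping inequality}
\begin{equation}\label{eq:swap}
    \hom(G,H)^2\le\hom(G\times K_2,H),
\end{equation}
where $G\times K_2$ is the graph on $V(G)\times\{0,1\}$ with edges $(u,0)(v,1)$ and $(u,1)(v,0)$ for $uv\in E(G)$. If $G$ is bipartite, then $G\times K_2$ consists of two copies of $G$ and equality holds. Zhao~\cite{Zha10} proved~\eqref{eq:swap} for independent sets, and thereby extended Kahn's theorem~\cite{Kah01} from bipartite regular graphs to all regular graphs. He then conjectured the analogue for colourings.

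\begin{conjecture}[{\cite[Conjecture~5.1]{Zha11}}]\label{conj:zhao}
For every graph $G$ and every $q\ge2$,
\begin{equation}\label{eq:zhao}
    \hom(G,K_q)^2\le\hom(G\times K_2,K_q).
\end{equation}
\end{conjecture}

The case $q=2$ is trivial. Zhao~\cite{Zha11} proved~\eqref{eq:zhao} when $q$ is sufficiently large in terms of the number of vertices of $G$. Lee, Oh, and Seo~\cite{LOS25} proved it for all $q$ when $G$ arises from a bipartite graph by blowing up vertices into complete multipartite graphs, paths, or even cycles. They also proved~\eqref{eq:swap} for every antiferromagnetic $H$ when the vertices are blown up into cliques. By a theorem of Galvin and Tetali~\cite{GT04}, Conjecture~\ref{conj:zhao} would imply that $K_{d,d}$ maximises $\hom(G,K_q)^{1/\abs{V(G)}}$ among $d$-regular graphs, and this consequence was established by Sah, Sawhney, Stoner, and Zhao~\cite[Theorem~1.7]{SSSZ20}. We refer to~\cite{Zha17,Csi16} for more on~\eqref{eq:swap}.

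Our first main result is that the conjecture fails in every nontrivial case.

\begin{theorem}\label{thm:false}
For every $q\ge3$, there is a graph $G$ such that
\[
    \hom(G,K_q)^2>\hom(G\times K_2,K_q).
\]
Moreover, there is an absolute constant $c_1$ such that $G$ can be chosen to be $d$-regular for any given $d\ge c_1q$. If $q$ is sufficiently large, then $d>100q$ suffices.
\end{theorem}

By taking disjoint unions, the ratio of the two sides can be made exponentially large in $\abs{V(G)}$. Zhao~\cite[Section~2.1]{Zha11} suspected that there are graphs $H$ for which $K_{d,d}$ is always the maximiser although~\eqref{eq:swap} fails, i.e., graphs that are `GT' but not `strongly GT' in his terminology. Theorem~\ref{thm:false} and~\cite{SSSZ20} show that every $K_q$, $q\ge3$, is such a graph.

Our second main result proves the conjecture when the number of colours is large compared with the maximum degree $\Delta(G)$, with no dependence on the number of vertices.

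\begin{theorem}\label{thm:true}
There is an absolute constant $c_2$ such that~\eqref{eq:zhao} holds whenever $q\ge c_2\Delta(G)$. In this range, equality holds if and only if $G$ is bipartite.
\end{theorem}

Together, the two theorems show that the smallest maximum degree of a counterexample to~\eqref{eq:zhao} is $\Theta(q)$.

It is natural to ask where, between independent sets and proper colourings, the inequality~\eqref{eq:swap} breaks down. For a vector $\blambda=(\lambda_0,\lambda_1,\dots,\lambda_q)$ of nonnegative reals, let
\[
    Z_G^{(q)}(\blambda)\defeq\sum_{\sigma}\prod_{v\in V(G)}\lambda_{\sigma(v)},
\]
where $\sigma$ ranges over the maps $V(G)\to\{0,1,\dots,q\}$ such that $\sigma^{-1}(i)$ is independent for each $i\ge1$. By~\cite[Theorem~3.2]{LOS25}, an unweighted antiferromagnetic graph $H$ without isolated vertices consists of a complete multipartite graph and a possibly empty set of looped vertices adjacent to everything. Thus, $\hom(G,H)=Z_G^{(q)}(\blambda)$, where $\lambda_1,\dots,\lambda_q$ are the sizes of the parts and $\lambda_0$ is the number of loops.

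\begin{theorem}\label{thm:classification}
Let $\lambda_0\ge0$ and $\lambda_1,\dots,\lambda_q>0$. Then $Z_G^{(q)}(\blambda)^2\le Z_{G\times K_2}^{(q)}(\blambda)$ holds for every graph $G$ if and only if $q\le2$. In particular, an unweighted antiferromagnetic graph $H$ satisfies~\eqref{eq:swap} for every $G$ if and only if no three non-looped vertices of $H$ form a triangle.
\end{theorem}

The case $q\le2$ is a quick consequence of Zhao's argument, so the new part is the failure for $q\ge3$, however small the fugacities $\lambda_1,\dots,\lambda_q$ are. The inequality also fails for the antiferromagnetic Potts model with $q\ge3$ spins at every temperature; see Proposition~\ref{prop:potts}.

The counterexamples rest on the fact that the mean-field \emph{ferromagnetic} Potts model has a first-order phase transition when $q\ge3$, as analysed by Ellis and Wang~\cite{EW90}. Long even paths simulate ferromagnetic edges, so we can build a bipartite block in which a disordered phase coexists with $q$ ordered ones. Three blocks joined in a triangle by antiferromagnetic edges then have to be all ordered or all disordered. The two triangles in $G\sqcup G$ make this choice independently, whereas the hexagon in $G\times K_2$ makes it only once. To implement this, we use block spins in the manner of Simon and Griffiths~\cite{SG73}, and gadgets with many ports of the kind familiar from hardness reductions such as Sly's~\cite{Sly10}.

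The proof of Theorem~\ref{thm:true} starts from the polymer representation with which Sokal~\cite{Sok01} bounded the zeros of chromatic polynomials. Convergence of the expansion is not enough for our purpose, since the corrections to the contribution of a long odd cycle can be much larger than that contribution itself. We therefore group the terms by a shortest odd cycle and write the main part of each group as the partition function of a second polymer model, which determines its sign.

\section{Counterexamples}\label{sec:false}

Fix $q\ge3$. We first translate the problem into one about vector-valued spins, where it is possible to take limits. Let $\RR_0^q\defeq\{x\in\RR^q:\sum_ix_i=0\}$ and $u_i\defeq e_i-\one/q\in\RR_0^q$, so that $\ip{u_i,u_j}=\delta_{ij}-1/q$. A \emph{spin law} is a compactly supported probability measure on $\RR_0^q$ that is invariant under permutations of the coordinates.

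A \emph{network} $N$ is a finite multigraph with a nonzero real \emph{coupling} $J_e$ on each edge $e$. Loops are allowed, provided that their couplings are positive. For a spin law $\mu$, let
\[
    Z_N(\mu)\defeq\int\exp\Bigl(\sum_{e=vw\in E(N)}J_e\ip{x_v,x_w}\Bigr)\prod_{v\in V(N)}\diff\mu(x_v).
\]
The \emph{double} $\widetilde N$ of $N$ is the following network on $V(N)\times\{0,1\}$. A positive edge $vw$ gives the two edges $(v,a)(w,a)$, and a negative edge $vw$ gives the two edges $(v,a)(w,1-a)$, where $a\in\{0,1\}$ and the couplings are unchanged. We say that $\mu$ is \emph{swappable} if $Z_N(\mu)^2\le Z_{\widetilde N}(\mu)$ for every network $N$.

A \emph{gadget} is a bipartite graph $X$ with at least one edge and a fixed bipartition, together with a nonempty set $S$ of \emph{ports} contained in one of the two parts. The \emph{profile} of a $q$-colouring $\sigma$ of $X$ is $\abs{S}^{-1}\sum_{s\in S}u_{\sigma(s)}$. A sequence $(X_n)$ of gadgets \emph{realises} $\mu$ if the number of ports tends to infinity and the profile of a uniformly random proper $q$-colouring of $X_n$ converges to $\mu$ in distribution.

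\begin{lemma}\label{lem:transfer}
Suppose that $(X_n)$ realises a spin law that is not swappable. Then there is a graph $G$ that violates~\eqref{eq:zhao} and satisfies $\Delta(G)\le\Delta(X_n)+1$ for some $n$.
\end{lemma}

\begin{proof}
Let $\mu$ be the spin law and choose $N$ with $Z_N(\mu)^2>Z_{\widetilde N}(\mu)$. If the ends of a path of length $k$ have colours $i$ and $j$, then the number of proper colourings of its interior is the $(i,j)$-entry of the $k$-th power of the adjacency matrix of $K_q$, which is
\begin{equation}\label{eq:path}
    \frac{(q-1)^k}{q}\bigl(1+\theta_k\ip{u_i,u_j}\bigr),\qquad\text{where }\theta_k\defeq q(1-q)^{-k}.
\end{equation}
Let $\ell$ be a large even integer. For $e\in E(N)$, let $\ell_e\defeq\ell$ if $J_e>0$ and $\ell_e\defeq\ell+1$ otherwise, and let $m_e\defeq\lfloor J_e/\theta_{\ell_e}\rfloor$. As $\ell\to\infty$, we have $m_e\to\infty$ and $m_e\theta_{\ell_e}\to J_e$.

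Construct a random graph $G$ by taking a copy $X^v$ of $X_n$ for each $v\in V(N)$ and, for each edge $e=vw$, adding $m_e$ paths of length $\ell_e$ with new internal vertices. Each path joins a uniformly random port of $X^v$ to a uniformly random port of $X^w$, and all these choices are independent. We let $\ell$ tend to infinity with $n$ so slowly that the chosen ports are distinct with probability $1-o(1)$.

Each of $G\sqcup G$ and $G\times K_2$ consists of two copies of every $X^v$ and two copies of every added path. In $G\times K_2$, the ports $(s,0)$ of $X^v\times K_2$ lie in one copy of $X^v$ and the ports $(s,1)$ in the other. By the choice of parities, the paths therefore join the copies according to $\widetilde N$. In $G\sqcup G$, they do so according to $N\sqcup N$. By~\eqref{eq:path}, the number of proper colourings of either graph equals
\[
    c\cdot\EE_\sigma\prod\bigl(1+\theta_{\ell_e}\ip{u_{\sigma(s)},u_{\sigma(s')}}\bigr).
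\]
Here $\sigma$ consists of independent uniformly random proper colourings of the copies of $X_n$, and the product is over the copies of the added paths, with $s$ and $s'$ denoting their ends. The factor $c>0$ is the same for both graphs and does not depend on the chosen ports.

Fix $\sigma$ and consider a copy of $e$ that joins two gadgets with profiles $x$ and $y$. With respect to the random ports, the $m_e$ inner products that belong to this copy are independent, bounded by $1$ in absolute value, and have mean $\ip{x,y}$. Hence, the product of the corresponding $m_e$ factors is at most $e^{\abs{J_e}}$ and, by Chebyshev's inequality, differs from $e^{J_e\ip{x,y}}$ by $o(1)$ with probability $1-o(1)$, uniformly in $\sigma$. Averaging over $\sigma$ gives
\[
    \EE\bigl[c^{-1}\bigl(\hom(G,K_q)^2-\hom(G\times K_2,K_q)\bigr)\bigr]\to Z_N(\mu)^2-Z_{\widetilde N}(\mu)>0.
\]
The random variable on the left is bounded uniformly in $n$. For large $n$, it is therefore positive for some choice of distinct ports, and then $\Delta(G)\le\Delta(X_n)+1$.
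\end{proof}

The key step is a sufficient condition for a spin law $\mu$ not to be swappable. For $\phi\in\RR_0^q$, let
\[
    h(\phi)\defeq\log\int e^{\ip{\phi,x}}\diff\mu(x),\qquad
    \kappa\defeq\frac12\int(x_1-x_2)^2\diff\mu(x),\qquad
    \gamma\defeq\sup_{\phi\ne0}\frac{2h(\phi)}{\norm{\phi}^2}.
\]
By symmetry, $\mu$ has mean zero and its covariance on $\RR_0^q$ is $\kappa$ times the identity. Thus, $h(\phi)=\kappa\norm{\phi}^2/2+O(\norm{\phi}^3)$ near the origin. As $h$ grows at most linearly, $\kappa\le\gamma<\infty$. A vector $\phi\ne0$ that attains the supremum is called \emph{extremal}. It is a global maximiser of $h(\phi)-\gamma\norm{\phi}^2/2$. Finally, a vector is \emph{sparse} if at most $q/3$ of its coordinates are larger than its smallest coordinate.

\begin{lemma}\label{lem:criterion}
If $\gamma>\kappa$ and every extremal vector is sparse, then $\mu$ is not swappable.
\end{lemma}

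Before proving this, let us see that it disproves Conjecture~\ref{conj:zhao}.

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:false}]
Let $X_n$ be the star $K_{1,n}$ with its leaves as ports. If the centre has colour $i$, then the profile converges in probability to $-u_i/(q-1)$. Multiplying the spins by a nonzero constant multiplies all couplings by a positive constant, so it does not affect swappability. By Lemma~\ref{lem:transfer}, it thus suffices to check the conditions of Lemma~\ref{lem:criterion} for the uniform measure on $\{u_1,\dots,u_q\}$.

For this measure, $\kappa=1/q$ and
\[
    h(\phi)=\log\Bigl(\frac1q\sum_ie^{\phi_i}\Bigr)=\frac{\norm{\phi}^2}{2q}+\frac1{6q}\sum_i\phi_i^3+O(\norm{\phi}^4).
\]
The cubes of the coordinates of $u_1$ sum to $(q-1)(q-2)/q^2>0$, so a small positive multiple of $u_1$ shows that $\gamma>\kappa$.

Let $\phi$ be extremal, and write $Z\defeq\sum_je^{\phi_j}$ and $p_i\defeq e^{\phi_i}/Z$. Differentiating $h(\phi)-\gamma\norm{\phi}^2/2$ in the direction $e_i-e_j$ gives $p_i-\gamma\phi_i=p_j-\gamma\phi_j$. As $y\mapsto e^y/Z-\gamma y$ is strictly convex and $\phi\ne0$, the coordinates of $\phi$ take exactly two values, and $p_i>\gamma$ whenever $\phi_i$ is the larger one. If two coordinates $\phi_i$ and $\phi_j$ took the larger value, then the second derivative in the direction $e_i-e_j$ would be $p_i+p_j-2\gamma>0$, which is impossible at a maximum. Hence, only one coordinate takes the larger value, and $\phi$ is sparse.
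\end{proof}

\subsection{Proof of \texorpdfstring{Lemma~\ref{lem:criterion}}{the criterion}}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Suppose that $\mu$ is swappable. We shall construct further swappable spin laws, one of which fails the defining inequality on a triangle.

\step{Block spins}
Two operations preserve swappability. The first is passing to the law of the average of $n$ independent samples. It corresponds to replacing every vertex of a network by $n$ vertices and every edge $e$ by $n^2$ edges with coupling $J_e/n^2$. The second is reweighting by $e^{t\norm{x}^2}$, $t>0$, and normalising, which corresponds to adding a loop with coupling $t$ at every vertex. Both modifications of a network commute with taking the double, and the normalising constant appears to the same power on both sides of the inequality.

For $\beta>0$, let $\mu_{n,\beta}$ be the law of the average of $n$ independent samples from $\mu$, reweighted by $e^{\beta n\norm{x}^2/2}$. These laws are swappable. They are all supported in the convex hull of $\supp\mu$, so their weak limits are swappable too.

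To locate the limits, we use the Hubbard--Stratonovich transformation. Let $x$ have law $\mu_{n,\beta}$ and let $\zeta$ be an independent standard Gaussian vector in $\RR_0^q$. Expanding the square in the Gaussian density shows that $\beta x+\sqrt{\beta/n}\,\zeta$ has density proportional to $e^{nF_\beta(\phi)}$, where
\[
    F_\beta(\phi)\defeq h(\phi)-\frac{\norm{\phi}^2}{2\beta}.
\]
By Laplace's method, if $\beta_n\to\beta>0$, then every subsequential limit of $\mu_{n,\beta_n}$ is supported on the vectors $\phi/\beta$ such that $\phi$ maximises $F_\beta$.

\step{Coexistence of two phases}
Choose $\gamma'\in(\kappa,\gamma)$ and $\eta>0$ such that $2h(\phi)\le\gamma'\norm{\phi}^2$ whenever $\norm{\phi}\le\eta$. Let $m_n(\beta)\defeq\int\norm{x}^2\diff\mu_{n,\beta}$, a continuous function of $\beta$. If $\beta<1/\gamma$, then $0$ is the only maximiser of $F_\beta$, so $m_n(\beta)\to0$. If $1/\gamma<\beta<1/\gamma'$, then the maximum of $F_\beta$ is positive and every maximiser has norm greater than $\eta$, so $\liminf m_n(\beta)\ge(\eta\gamma')^2$. By the intermediate value theorem, there are $\beta_n\to1/\gamma$ with $m_n(\beta_n)=(\eta\gamma')^2/2$ for all large $n$. Pass to a subsequence along which $\mu_{n,\beta_n}$ converges, say to $\mu^*$.

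The maximisers of $F_{1/\gamma}$ are the origin and the extremal vectors. Hence, every nonzero point of $\supp\mu^*$ is sparse and has norm greater than $\eta\gamma'$. Since the second moment of $\mu^*$ is $(\eta\gamma')^2/2$, it has positive mass both at the origin and away from it. That is, $\mu^*$ is proportional to $\delta_0+\nu$, where $\delta_0$ is the unit mass at the origin and $\nu\ne0$ is a finite permutation-invariant measure whose support is a compact set of nonzero sparse vectors.

For any fixed $t\in\RR$, the law $\mu_{n,\beta_n-2t/n}$ is $\mu_{n,\beta_n}$ reweighted by $e^{-t\norm{x}^2}$. Taking the limit, the spin law proportional to $e^{-t\norm{x}^2}(\delta_0+\nu)$ is swappable for every $t\in\RR$.

\step{The triangle and the hexagon}
Let $J>0$. The double of a triangle with all couplings equal to $-J$ is a hexagon with the same couplings. With indices taken modulo $k$, let
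\[
    \calE_k(x^1,\dots,x^k)\defeq-\sum_{i=1}^k\bigl(\ip{x^i,x^{i+1}}+t\norm{x^i}^2\bigr)
    \quad\text{and}\quad
    \Theta_k\defeq\int e^{J\calE_k}\diff(\delta_0+\nu)^{\otimes k}.
\]
The previous step, with $Jt$ in place of $t$, gives $\Theta_3^2\le\Theta_6$ for all $J>0$ and $t\in\RR$.

For $x\in\RR_0^q$, let $s(x)\defeq-\min_ix_i$, which is positive unless $x=0$, and let $x^+\defeq x+s(x)\one$. As $x^+$ has nonnegative coordinates,
\begin{equation}\label{eq:overlap}
    -\ip{x,y}=q\,s(x)s(y)-\ip{x^+,y^+}\le q\,s(x)s(y).
\end{equation}
Writing $f(x)\defeq q\,s(x)^2-t\norm{x}^2$, we obtain
\begin{equation}\label{eq:energy}
    \calE_k\le\sum_{i=1}^kf(x^i)-\frac q2\sum_{i=1}^k\bigl(s(x^i)-s(x^{i+1})\bigr)^2.
\end{equation}
Let $\xi\defeq\frac q6\min_{x\in\supp\nu}s(x)^2>0$. The maximum of $f$ on $\supp\nu$ is continuous in $t$, is positive at $t=0$, and tends to $-\infty$ as $t\to\infty$. Fix $t$ so that this maximum equals $-\xi$.

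Consider a configuration on the hexagon that is not identically zero. If all six spins lie in $\supp\nu$, then the first sum in~\eqref{eq:energy} is at most $-6\xi$. Otherwise, that sum is nonpositive and at least two edges join a zero spin to a nonzero one, each contributing at most $-3\xi$. In both cases $\calE_6\le-6\xi$, and so
\[
    \Theta_6\le1+O(e^{-6\xi J})\qquad\text{as }J\to\infty.
\]

Now choose $x\in\supp\nu$ with $f(x)=-\xi$. As $x$ is sparse, it has three permutations $x^1,x^2,x^3$ such that the vectors $(x^i)^+$ have pairwise disjoint supports. They lie in $\supp\nu$ and give equality in~\eqref{eq:overlap}, so $\calE_3(x^1,x^2,x^3)=-3\xi$. By continuity, $\calE_3>-4\xi$ on a set of positive $\nu^{\otimes3}$-measure $c$. Hence, $\Theta_3^2\ge\Theta_3\ge1+ce^{-4\xi J}$. This exceeds $\Theta_6$ for large $J$, a contradiction.
\end{proof}

\subsection{Regular counterexamples of degree linear in \texorpdfstring{$q$}{q}}

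The stars have unbounded degree. For large $q$, we replace them by unbalanced random bipartite graphs, in which a few colours occupy a fixed proportion of the ports while no single colour occupies too many.

\begin{lemma}\label{lem:sparse-gadget}
For all sufficiently large $q$, some sequence of gadgets of maximum degree $100q$ realises a spin law that is not swappable.
\end{lemma}

\begin{proof}
Let $d\defeq100q$, $r\defeq\lceil e^{-66}q\rceil$, and let $n$ be a multiple of $r$. Take $n$ ports and $d$ independent uniformly random partitions of them into sets of size $r$. For each of these $m\defeq nd/r$ sets, add a vertex adjacent to exactly its elements. The resulting gadget $X$ has maximum degree $d$. For a colouring $\sigma$ of the ports, let $p_i$ be the proportion of ports with colour $i$, so that the profile is $p-\one/q$.

\step{A few colours occupy many ports}
Let $j\defeq\lceil r/100\rceil$. Using $j$ fixed colours on the ports and the remaining colours elsewhere shows that, for every outcome of the partitions,
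\begin{equation}\label{eq:many-colourings}
    \hom(X,K_q)\ge j^n(q-j)^m\ge q^{n+m}e^{-73n}.
\end{equation}
Indeed, $q/j\le100e^{66}<e^{71}$ and, as $q$ is large, $(1-j/q)^{d/r}\ge e^{-2}$.

Say that $\sigma$ is \emph{spread} if the colours with $p_i<1/(5r)$ occupy at least $8/9$ of the ports. Such a colour satisfies $1-(1-p_i)^r\ge rp_i-(rp_i)^2/2\ge0.9rp_i$. Thus, if $\sigma$ is spread, then $r$ independent samples from $p$ contain at least $0.8r$ distinct colours in expectation.

The number of proper colourings of $X$ that extend $\sigma$ is $q^m\prod_R(1-\abs{\sigma(R)}/q)$, where $R$ ranges over the $m$ sets. Generate each partition by cutting a random ordering of the ports into intervals. The sequence of colours in this ordering is distributed as $n$ independent samples from $p$ conditioned on having frequencies exactly $p$, an event of probability at least $(n+1)^{-q}$. For a spread $\sigma$, the expected number of extensions is therefore at most
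\[
    q^m(n+1)^{qd}(1-0.8r/q)^m\le q^m(n+1)^{qd}e^{-80n}.
\]
Summing over $\sigma$ and comparing with~\eqref{eq:many-colourings}, we can fix outcomes $X_n$ such that a random proper colouring of $X_n$ is spread with probability $o(1)$. A subsequence of $(X_n)$ realises a spin law $\mu$. We keep writing its samples as $p-\one/q$. With $k\defeq5r$, we have shown that $\mu$-almost surely
\begin{equation}\label{eq:concentrated}
    \sum_{i\in T}p_i\ge\frac19\quad\text{for some }T\subseteq[q]\text{ with }\abs{T}=k.
\end{equation}

\step{No colour occupies too many ports}
Condition on the colours of all ports except one, say $v$. Each of the $d$ neighbours of $v$ then has at least $q-r+1$ available colours, and colouring $v$ removes at most one of them. The conditional probabilities of any two colours at $v$ hence differ by a factor of at most $(1+1/(q-r))^d\le e^{101}$, so each of them is at most $b\defeq e^{101}/q$. It follows that the number of ports with a given colour is stochastically dominated by a binomial random variable with parameters $n$ and $b$. Thus, $\mu$-almost surely $p_i\le b$ for every $i$, and consequently
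\begin{equation}\label{eq:bounded}
    (p_i-p_{i'})^2\le b(p_i+p_{i'})\quad\text{for all }i,i'\in[q].
\end{equation}

\step{The conditions of Lemma~\ref{lem:criterion}}
Fix a set $T$ of $k$ colours. By~\eqref{eq:concentrated} and symmetry, $\sum_{i\in T}p_i\ge1/9$ with probability at least $\binom qk^{-1}\ge(eq/k)^{-k}\ge e^{-66k}$. Let $\phi\defeq1320k\sum_{i\in T}u_i$. As $1/9-k/q\ge1/10$, we have $h(\phi)\ge132k-66k=66k$, while $\norm{\phi}^2\le1320^2k^3$. Since $k\le6e^{-66}q$ for large $q$,
\[
    \gamma\ge\frac1{13200k^2}\ge\frac{e^{118}}{q^2}>\frac{3b}q.
\]
On the other hand,~\eqref{eq:bounded} gives $\kappa\le b/q$, so $\gamma>\kappa$.

Now let $\phi$ be any extremal vector. Write $\EE_\phi$ for the expectation under $\mu$ reweighted by $e^{\ip{\phi,x}}$, and let $\pi_i\defeq\EE_\phi p_i$. Suppose that $a\defeq\phi_i-\phi_{i'}>0$. Differentiating in the direction $e_i-e_{i'}$ gives $\pi_i-\pi_{i'}=\gamma a>0$. By the invariance of $\mu$ under exchanging $i$ and $i'$, and then by~\eqref{eq:bounded},
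\[
    \gamma a=\EE_\phi\Bigl[(p_i-p_{i'})\tanh\frac{a(p_i-p_{i'})}2\Bigr]
    \le\frac a2\,\EE_\phi(p_i-p_{i'})^2\le\frac{ab}2(\pi_i+\pi_{i'})\le ab\pi_i.
\]
Thus, $\pi_i\ge\gamma/b>3/q$ whenever $\phi_i$ is larger than the smallest coordinate of $\phi$. As $\sum_i\pi_i=1$, the vector $\phi$ is sparse, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of the `moreover' part of Theorem~\ref{thm:false}]
By Lemmas~\ref{lem:transfer} and~\ref{lem:sparse-gadget}, for all large $q$ there is a counterexample $G$ with $\Delta(G)\le100q+1$. For each of the finitely many remaining $q\ge3$, we already have some counterexample. It is therefore enough to turn a counterexample $G$ into a $d$-regular one for any given $d\ge\Delta(G)$.

For $1\le j\le k$, take a copy of $K_{d,d}$ with one edge $a_jb_j$ removed. Add the edges $b_ja_{j+1}$, $1\le j<k$, and two \emph{terminals}, one adjacent to $a_1$ and the other to $b_k$. In this bipartite graph, which we call a \emph{chain}, every non-terminal vertex has degree $d$. The matrix that counts its proper colourings with given colours on the terminals is $A(MA)^k$, where $A$ is the adjacency matrix of $K_q$ and $M$ is a nonnegative symmetric matrix with constant positive row sums. When the row sums are normalised to $1$, the matrix $M$ is a contraction on $\RR_0^q$ and $A$ acts on this space as $-1/(q-1)$. Hence, the ratio of any two entries of $A(MA)^k$ tends to $1$ as $k\to\infty$.

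Let $G_k$ be the $d$-regular graph obtained from two copies of $G$ by joining the two copies of each vertex $v$ with $d-\deg_G(v)$ chains. Each chain lifts to two chains in $G_k\times K_2$, so
\[
    \lim_{k\to\infty}\frac{\hom(G_k,K_q)^2}{\hom(G_k\times K_2,K_q)}=\biggl(\frac{\hom(G,K_q)^2}{\hom(G\times K_2,K_q)}\biggr)^2>1.\qedhere
\]
\end{proof}

\section{Colourings with many colours}\label{sec:true}

In this section, $G=(V,E)$ has maximum degree $\Delta\ge1$, and $\eps\defeq\Delta/q$ is smaller than a suitable absolute constant. In particular, $q\ge3$ and $1/q\le\eps$. All implicit constants are absolute.

To prove Theorem~\ref{thm:true}, we interpolate between the two sides of~\eqref{eq:zhao}. Let $\Omega\defeq[q]^2$, and write $\bar a\defeq(a_2,a_1)$ for the \emph{swap} of $a=(a_1,a_2)\in\Omega$. Let $k_0(a,b)$ be the indicator that $a_1\ne b_1$ and $a_2\ne b_2$, and let $k_1(a,b)\defeq k_0(a,\bar b)$. Expectations are taken over independent uniformly random $\sigma_v\in\Omega$, $v\in V$. A \emph{cell} is a set $W\subseteq V$ such that $\abs{W}\ge2$ and $G[W]$ is connected. For a cell $W$ and $s\in\{0,1\}$, let
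\[
    \psi_W^s\defeq\sum_F\prod_{uv\in F}\bigl(k_s(\sigma_u,\sigma_v)-1\bigr)
    \quad\text{and}\quad
    w_s(W)\defeq\EE\,\psi_W^s,
\]
where $F$ ranges over the edge sets of connected spanning subgraphs of $G[W]$. For $t\in[0,1]$ and $U\subseteq V$, let $w_t\defeq(1-t)w_0+tw_1$ and
\[
    \Xi_t(U)\defeq\sum_{\mathcal W}\prod_{W\in\mathcal W}w_t(W),
\]
where $\mathcal W$ ranges over the families of pairwise disjoint cells in $U$. Expanding $\EE\prod_{uv\in E}(1+(k_s(\sigma_u,\sigma_v)-1))$ and splitting each edge set into components gives
\[
    \hom(G,K_q)^2=q^{2\abs{V}}\,\Xi_0(V)
    \quad\text{and}\quad
    \hom(G\times K_2,K_q)=q^{2\abs{V}}\,\Xi_1(V).
\]
With $D(W)\defeq w_1(W)-w_0(W)$, we also have
\begin{equation}\label{eq:derivative}
    \frac{d}{dt}\,\Xi_t(V)=\sum_WD(W)\,\Xi_t(V\setminus W).
\end{equation}
A bipartite $F$ contributes equally to $w_0(W)$ and $w_1(W)$, as one sees by swapping $\sigma_v$ for all $v$ in one of its parts. This is the observation behind Zhao's swapping trick. In particular, $D(W)=0$ if $G[W]$ is bipartite.

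Assign positive \emph{costs} to the edges, close to $1$ and generic, so that distinct edge sets have distinct total costs and a set with fewer edges is always cheaper. If $G[W]$ is not bipartite, then it has a unique cheapest odd cycle, which is a shortest one and hence induced. We identify an induced cycle with its vertex set. Given an induced odd cycle $C$, a set $B\subseteq V\setminus C$ is \emph{admissible} if $G[C\cup B]$ is connected and $C$ is its cheapest odd cycle. Grouping the terms of~\eqref{eq:derivative} by their cheapest odd cycles reduces Theorem~\ref{thm:true} to the following lemma.

\begin{lemma}\label{lem:one-cycle}
For every induced odd cycle $C$ and every $t\in[0,1]$,
\[
    \sum_{B\textup{ admissible}}D(C\cup B)\,\Xi_t\bigl(V\setminus(C\cup B)\bigr)>0.
\]
\end{lemma}

Indeed, the lemma shows that~\eqref{eq:derivative} is positive whenever $G$ is not bipartite.

\subsection{Polymers and trees}

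We need three estimates of a standard kind. A \emph{polymer model} is a finite set $\calP$ of \emph{polymers} with a symmetric compatibility relation, under which no polymer is compatible with itself. Each polymer $X$ has a real weight $z(X)$ and a positive size $\abs{X}$. For $\calQ\subseteq\calP$, the partition function $\Xi(\calQ)$ is the sum of $\prod_Xz(X)$ over the families of pairwise compatible polymers in $\calQ$. Let $\rho(X)\defeq\abs{z(X)}e^{\abs{X}}$. The first estimate is a form of the criteria of Koteck\'y and Preiss~\cite{KP86} and Dobrushin~\cite{Dob96}, with Dobrushin's proof.

\begin{lemma}\label{lem:polymer}
Suppose that, for every polymer $X$, we have $\rho(X)\le1/2$ and the sum of $\rho(X')$ over the polymers $X'$ incompatible with $X$ is at most $\abs{X}/2$. Then for all $\calQ'\subseteq\calQ\subseteq\calP$,
\[
    \Xi(\calQ)\ge\Xi(\calQ')\exp\Bigl(-2\sum_{X\in\calQ\setminus\calQ'}\rho(X)\Bigr)>0.
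\]
\end{lemma}

\begin{proof}
Use induction on $\abs{\calQ}$, starting from $\Xi(\emptyset)=1$. Let $X\in\calQ$ and let $\calQ''$ consist of the polymers in $\calQ$ compatible with $X$. By the induction hypothesis, $0<\Xi(\calQ'')\le e^{\abs{X}}\,\Xi(\calQ\setminus\{X\})$. Hence,
\[
    \Xi(\calQ)=\Xi(\calQ\setminus\{X\})+z(X)\,\Xi(\calQ'')\ge(1-\rho(X))\,\Xi(\calQ\setminus\{X\})\ge e^{-2\rho(X)}\,\Xi(\calQ\setminus\{X\})>0.
\]
If $\calQ'\ne\calQ$, choose $X\notin\calQ'$ and apply the induction hypothesis once more.
\end{proof}

For $B\subseteq V$, let $\tau(B)$ be the product of the numbers of spanning trees of the components of $G[B]$, with $\tau(\emptyset)=1$. We refer to the vertex sets of these components as the components of $B$.

\begin{lemma}\label{lem:forests}
Let $R\subseteq V$ and $v\in V$.
\begin{enumerate}
    \item The sum of $\tau(B)$ over the sets $B\subseteq V\setminus R$ of size $a$, all of whose components have a neighbour in $R$, is at most $e^{\abs{R}+a}\Delta^a$.
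    \item The sum of $\tau(W)$ over the connected sets $W\ni v$ of size $a$ is at most $e^a\Delta^{a-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the forests in $G$ on $R$ and $a$ further vertices in which every tree contains exactly one vertex of $R$. Such a forest is determined by a breadth-first search from $R$ that records which of the at most $\Delta$ edges at each vertex lead to its children. Their number is thus at most $\binom{\Delta(\abs{R}+a)}{a}\le e^{\abs{R}+a}\Delta^a$. For~(i), join each tree of a maximal spanning forest of $G[B]$ to $R$ by one edge. For~(ii), take $R=\{v\}$ and replace $a$ by $a-1$.
\end{proof}

A function $f\colon\Omega\to\RR$ is \emph{antisymmetric} if $f(\bar a)=-f(a)$ for all $a$.

\begin{lemma}\label{lem:tree-bound}
Let $W$ be a cell, $x,y\in W$, and $s\in\{0,1\}$. Suppose that either $f\equiv1$, or $f$ is antisymmetric and $\EE f(\sigma_x)^2=1$. Then
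\[
    \abs[\big]{\EE\bigl[f(\sigma_x)f(\sigma_y)\psi_W^s\bigr]}\le\tau(W)(4/q)^{\abs{W}-1}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be $G[W]\sqcup G[W]$ if $s=0$ and $G[W]\times K_2$ if $s=1$, and regard $\sigma$ as a random $q$-colouring of $\Gamma$. Expanding each $k_s-1$ writes $\psi_W^s$ as the sum of $(-1)^{\abs{F'}}$ over the sets $F'$ of monochromatic edges of $\Gamma$ whose projection to $G[W]$ is connected and spanning. Both conditions on $F'$ depend only on the partition of $V(\Gamma)$ into the components of $F'$.

We use Penrose's inequality, see~\cite[Proposition~4.1]{Sok01}: for any graph, the sum of $(-1)^{\abs{F'}}$ over its connected spanning subgraphs is at most the number of its spanning trees in absolute value. So the signed number of $F'$ that induce a given partition is bounded in absolute value by the number of forests $T$ that induce it.

The edges of a forest $T$ are all monochromatic with probability $q^{-\abs{T}}$, where $\abs{T}$ is the number of edges. Conditioned on this event, each of $\sigma_x$ and $\sigma_y$ is uniform either on $\Omega$ or on its diagonal, where antisymmetric functions vanish. By the Cauchy--Schwarz inequality, the conditional expectation of $\abs{f(\sigma_x)f(\sigma_y)}$ is at most $1$. It thus remains to bound $\sum_Tq^{-\abs{T}}$ over the forests with connected spanning projection. Every such forest contains one lift of each edge of some spanning tree of $G[W]$, and $\Gamma$ has at most $\Delta\abs{W}$ edges. Therefore,
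\[
    \sum_Tq^{-\abs{T}}\le\tau(W)(2/q)^{\abs{W}-1}(1+1/q)^{\Delta\abs{W}}\le\tau(W)(4/q)^{\abs{W}-1}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:forests}(ii) and~\ref{lem:tree-bound} give, for every $v\in V$,
\begin{equation}\label{eq:cells}
    \sum_{\text{cells }W\ni v}\abs{w_t(W)}e^{\abs{W}}\le\sum_{a\ge2}e^{2a}(4\eps)^{a-1}=O(\eps).
\end{equation}
Thus, Lemma~\ref{lem:polymer} applies to the cells, with disjointness as compatibility, and shows that
\begin{equation}\label{eq:ratio}
    0<\Xi_t(U\setminus B)\le e^{\abs{B}}\,\Xi_t(U)\qquad\text{for all }B\subseteq U\subseteq V.
\end{equation}

\subsection{The structure around a cheapest odd cycle}

Fix an induced odd cycle $C$ of length $L$. A \emph{piece} is a nonempty admissible set $Y$ such that $G[Y]$ is connected. The reason for working with cheapest cycles is that admissibility can be checked one component at a time, and that a small component can only meet a short arc of $C$.

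\begin{lemma}\label{lem:pieces}
A set $B\subseteq V\setminus C$ is admissible if and only if all its components are pieces. Moreover, any two neighbours on $C$ of a piece $Y$ are at distance at most $\abs{Y}+1$ along $C$, and each vertex of $Y$ has at most five neighbours on $C$.
\end{lemma}

\begin{proof}
Let $P$ be a path with distinct ends on $C$ and nonempty interior in a piece $Y$. Exactly one of the two arcs of $C$ between these ends, say $Q$, has the same parity as $P$. Replacing $Q$ by $P$ gives another odd cycle in $G[C\cup Y]$, so $Q$ is cheaper than $P$ and, in particular, no longer than $P$. This gives the bound $\abs{Y}+1$. It also shows that the neighbours on $C$ of a single vertex of $Y$ are pairwise at distance at most two, so there are at most five of them.

The components of an admissible set are clearly pieces. Conversely, suppose that all components of $B$ are pieces, and let $C'\ne C$ be an odd cycle in the connected graph $G[C\cup B]$. If $C'$ meets $C$ in at most one vertex, then it lies in $G[C\cup Y]$ for a single piece $Y$, so it costs more than $C$. Otherwise, $C'$ consists of edges of $C$ and at least one path $P$ as above. Replacing each such $P$ by its arc $Q$ gives a cheaper closed walk of odd length in $C$. This walk uses every edge of $C$, so again $C'$ costs more than $C$.
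\end{proof}

For each piece $Y$, fix a neighbour $x_Y\in C$ of $Y$. The \emph{shadow} $\sh(Y)$ is the set of vertices of $C$ at distance at most $\abs{Y}+1$ from $x_Y$ along $C$. It contains all neighbours of $Y$ on $C$, and $\abs{\sh(Y)}\le2\abs{Y}+3\le5\abs{Y}$. The shadow of an admissible set is the union of the shadows of its components.

A nonempty admissible set $A$ is a \emph{bundle} if the shadows of its components have a connected intersection graph. Then $\sh(A)$ consists of at most $5\abs{A}$ consecutive vertices of $C$. Two bundles are \emph{separated} if they are disjoint, no edge joins them, and their shadows are disjoint. By Lemma~\ref{lem:pieces}, taking unions is a bijection from the families of pairwise separated bundles to the admissible sets.

A bundle $A$ is \emph{small} if $6\abs{A}<L$, and an admissible set is \emph{tame} if all its bundles are small. If $A$ is small, then $\sh(A)$ induces a path. Furthermore, the cell $P_A\defeq A\cup\sh(A)$ has fewer than $L$ vertices, so it induces a bipartite graph.

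For a tame set $B$, the graph $G[C\cup B]$ is thus a cyclic chain of bipartite graphs, and $D(C\cup B)$ can be computed by transfer operators. The next lemma extracts the main term. Let $\alpha\defeq-(q-1)/q^2$ and $M\defeq2^{28}$.

\begin{lemma}\label{lem:factorisation}
There are reals $z(A)$, indexed by the small bundles and satisfying $\abs{z(A)}\le\tau(A)(M/q)^{\abs{A}}$, with the following property. For an admissible set $B$ of size $b$, let
\[
    D^*(B)\defeq\begin{cases}
        2(q-1)\abs{\alpha}^L\prod_Az(A)&\text{if $B$ is tame,}\\
        0&\text{otherwise,}
    \end{cases}
\]
where $A$ ranges over the bundles of $B$. Then
\begin{equation}\label{eq:error}
    \abs{D(C\cup B)-D^*(B)}\le8^Lq^{1-L}\,\tau(B)(M/q)^b\,\eps^{\max\{0,\,L-1-6b\}}.
\end{equation}
\end{lemma}

\begin{proof}
If $B$ is admissible, $R\subseteq C$, and $G[R\cup B]$ is connected, then
\begin{equation}\label{eq:tau}
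    \tau(R\cup B)\le2^{\abs{R}+6\abs{B}}\tau(B).
\end{equation}
Indeed, there are at most $\abs{R}$ edges inside $R$, at most $5\abs{B}$ edges between $R$ and $B$, and at most $2^{\abs{B}}\tau(B)$ spanning forests of $G[B]$. If $B$ is not tame, then $6b\ge L$, so~\eqref{eq:error} follows from~\eqref{eq:tau} with $R=C$ and Lemma~\ref{lem:tree-bound} with $f\equiv1$.

Suppose that $B$ is tame. An edge of $C$ is \emph{free} if it does not lie inside the shadow of one bundle of $B$. The number $g$ of free edges satisfies $g\ge\max\{1,L-5b\}$. The \emph{links} are the free edges and the cells $P_A$ of the bundles of $B$. A link $P$ meets $C$ in a path of length $\ell_P\ge1$, whose ends are its \emph{terminals}, and $\sum_P\ell_P=L$. The links partition the edges of $G[C\cup B]$ and are arranged cyclically, with consecutive links sharing a terminal and no other intersections.

Let $F$ be a connected spanning subgraph of $G[C\cup B]$ whose restriction to some link is disconnected. Every component of the restriction contains a terminal, so the two terminals lie in different components. Then every cycle of $F$ lies in a single link, and $F$ is bipartite. Such $F$ do not contribute to $D$, whence
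\[
    D(C\cup B)=\EE\prod_P\psi_P^1-\EE\prod_P\psi_P^0.
\]

Fix an orientation of $C$. For a link $P$ with first terminal $x$ and second terminal $y$, define operators on $\RR^\Omega$ by
\[
    (T_Pf)(a)\defeq\EE\bigl[\psi_P^0\,f(\sigma_y)\bigm|\sigma_x=a\bigr]
    \quad\text{and}\quad
    (Sf)(a)\defeq f(\bar a).
\]
The operator $T_P$ commutes with $S$ and with permutations of the colours. Swapping the spins in the part of the bipartite graph $G[P]$ that does not contain $x$ shows that the operator defined in the same way from $\psi_P^1$ is $T_PS^{\ell_P}$. As $L$ is odd,
\[
    D(C\cup B)=\tr\Bigl((S-I)\prod_PT_P\Bigr),
\]
where the product is in cyclic order. This is $-2$ times the trace of $\prod_PT_P$ on the antisymmetric functions.

As a representation of the symmetric group, the space of antisymmetric functions is $\bigwedge^2\RR^q\cong\RR_0^q\oplus\bigwedge^2\RR_0^q$. The summands have dimensions $q-1$ and $\binom{q-1}2$. They are absolutely irreducible and non-isomorphic, being the representations of shapes $(q-1,1)$ and $(q-2,1,1)$; see~\cite[Lectures~3 and~4]{FH91}. By Schur's lemma, $T_P$ acts on them by scalars $\alpha_P$ and $\beta_P$, respectively. Therefore,
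\begin{equation}\label{eq:two-sectors}
    D(C\cup B)=-2(q-1)\prod_P\alpha_P-(q-1)(q-2)\prod_P\beta_P.
\end{equation}

For a free edge, $T_P$ acts on antisymmetric functions as $q^{-2}$ times the tensor square of the adjacency matrix of $K_q$, so $\alpha_P=\alpha$ and $\beta_P=q^{-2}$. For $P=P_A$ with $\abs{A}=a$, we have $\abs{P}-1=a+\ell_P\le6a$, so Lemma~\ref{lem:tree-bound} and~\eqref{eq:tau} give
\[
    \abs{\alpha_P},\abs{\beta_P}\le2^{11a}\tau(A)(4/q)^{a+\ell_P}\le2^{23a}\tau(A)\,q^{-a-\ell_P}.
\]
Let $z(A)\defeq\alpha_P/\alpha^{\ell_P}$, which depends only on $A$. As $\abs{\alpha}\ge1/(2q)$ and $\ell_P\le5a$, we have $\abs{z(A)}\le\tau(A)(M/q)^a$. Since $\alpha<0$ and $L$ is odd, the first term in~\eqref{eq:two-sectors} is $D^*(B)$. The absolute value of the second is at most
\[
    q^2\cdot q^{-2g}\cdot q^{-(L-g)}\,\tau(B)(M/q)^b=q^{1-L}\,\tau(B)(M/q)^b\,q^{1-g}.
\]
As $q^{1-g}\le\eps^{g-1}$, this proves~\eqref{eq:error}.
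\end{proof}

\subsection{Proof of \texorpdfstring{Lemma~\ref{lem:one-cycle}}{the one-cycle inequality}}

\begin{proof}[Proof of Lemma~\ref{lem:one-cycle}]
Write $U\defeq V\setminus C$. We bound the sum of the main terms $D^*(B)\,\Xi_t(U\setminus B)$ from below, and then show that the errors are smaller.

\step{The main terms}
Consider the polymer model with two types of polymers: the cells $W\subseteq U$, with weights $w_t(W)$, and the small bundles $A$, with weights $z(A)$. A set that is both a cell and a small bundle gives two different polymers, and the size of a polymer is its cardinality. Two bundles are compatible if they are separated, and any other two polymers are compatible if they are disjoint. The partition function of this model is
\[
    \Xi^*\defeq\sum_{B\text{ tame}}\Xi_t(U\setminus B)\prod_Az(A),
\]
where $A$ ranges over the bundles of $B$. The cells alone have partition function $\Xi_t(U)$.

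\begin{claim}\label{clm:bundles}
For $v\in C$, the sum of $\rho(A)$ over the small bundles with $v\in\sh(A)$ is $O(\eps)$. For $v\in U$, the sum of $\rho(A)$ over the small bundles with $v\in A$ is $O(\eps/\Delta)$.
\end{claim}

\begin{proof}
If $\abs{A}=a$ and $v\in\sh(A)$, then every component of $A$ has a neighbour among the at most $10a$ vertices at distance less than $5a$ from $v$ along $C$. By Lemma~\ref{lem:forests}(i), the first sum is at most
\[
    \sum_{a\ge1}e^{11a}\Delta^a(eM/q)^a=O(\eps).
\]
For the second sum, let $\abs{A}=a$ and choose first the component $Y$ of $A$ that contains $v$, say of size $k$. Every component of $A\setminus Y$ has a neighbour at distance less than $5a$ from $x_Y$ along $C$, and $\tau(A)=\tau(Y)\tau(A\setminus Y)$. The two parts of Lemma~\ref{lem:forests} bound the sum by
\[
    \sum_{a\ge1}\sum_{k=1}^ae^k\Delta^{k-1}\cdot e^{11a-k}\Delta^{a-k}\cdot(eM/q)^a=\frac1\Delta\sum_{a\ge1}a(e^{12}M\eps)^a=O(\eps/\Delta).\qedhere
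\]
\end{proof}

Let $X$ be a polymer. A cell incompatible with $X$ meets $X$. A bundle incompatible with $X$ either contains one of the at most $(\Delta+1)\abs{X}$ vertices in or adjacent to $X$ or, if $X$ is a bundle, has a shadow that contains one of the at most $5\abs{X}$ vertices of $\sh(X)$. By~\eqref{eq:cells} and Claim~\ref{clm:bundles}, the sum of $\rho$ over all these polymers is $O(\eps\abs{X})$, and $\rho(X)=O(\eps)$. So Lemma~\ref{lem:polymer} applies. The claim also shows that the sum of $\rho(A)$ over all small bundles is $O(\eps L)$, and hence $\Xi^*\ge e^{-L}\,\Xi_t(U)$. Using $2(q-1)\abs{\alpha}^L\ge q(2q)^{-L}$, we obtain
\begin{equation}\label{eq:main-terms}
    \sum_{B\text{ admissible}}D^*(B)\,\Xi_t(U\setminus B)\ge(2e)^{-L}q^{1-L}\,\Xi_t(U).
\end{equation}

\step{The errors}
Let $j_b\defeq\max\{0,L-1-6b\}$. By~\eqref{eq:ratio},~\eqref{eq:error}, and Lemma~\ref{lem:forests}(i) with $R=C$,
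\[
    \sum_{B\text{ admissible}}\abs{D(C\cup B)-D^*(B)}\,\Xi_t(U\setminus B)
    \le(8e)^Lq^{1-L}\,\Xi_t(U)\sum_{b\ge0}(e^2M\eps)^b\eps^{j_b}.
\]
As $L\ge3$, we have $b/2+j_b\ge(6b+j_b)/12\ge(L-1)/12\ge L/18$. If $e^2M\sqrt\eps\le1/2$, then the last sum is thus at most $2\eps^{L/18}$, and the total error is at most
\[
    2\bigl(8e\,\eps^{1/18}\bigr)^Lq^{1-L}\,\Xi_t(U).
\]
Once $\eps$ is below an absolute constant, this is smaller than the right-hand side of~\eqref{eq:main-terms} for every $L$.
\end{proof}

\section{Semiproper colourings and the Potts model}\label{sec:semiproper}

A nonnegative vector $\blambda=(\lambda_0,\dots,\lambda_q)$ is \emph{valid} if $Z_G^{(q)}(\blambda)^2\le Z_{G\times K_2}^{(q)}(\blambda)$ for every graph $G$. The set of valid vectors is closed under limits and under multiplication by positive scalars. Theorem~\ref{thm:false} says that $(0,1,\dots,1)$ is not valid for $q\ge3$. To reduce the other vectors to this one, we modify $G$ only by bipartite graphs, in ways that commute with taking the double cover.

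\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Isolated vertices of $H$ can only be images of isolated vertices of $G$, which contribute equally to both sides of~\eqref{eq:swap}. So the second assertion follows from the first and the description of antiferromagnetic graphs in the introduction.

\step{At most two proper colours}
By continuity and scaling, we may assume that $q=2$ and $\lambda_0=1$. By~\cite[Lemma~4.4]{LS26a}, $Z_G^{(2)}(\blambda)$ is the multivariate independence polynomial of the Cartesian product $F\defeq G\cart K_2$, with fugacities $\lambda_1$ and $\lambda_2$ on the two copies of $G$. Identify $V(K_2)$ with $\mathbb{Z}/2\mathbb{Z}$. The map $((v,i),a)\mapsto((v,a+i),i)$ is an isomorphism from $F\times K_2$ to $(G\times K_2)\cart K_2$ that preserves the fugacities. It thus suffices to compare the independent sets of $F\sqcup F$ and $F\times K_2$, for which we recall Zhao's argument~\cite{Zha10}.

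In both graphs, an independent set is a pair $(I,J)$ of subsets of $V(F)$, and its weight is determined by $R\defeq I\cap J$ and $S\defeq I\triangle J$. Fix disjoint sets $R$ and $S$. If an edge of $F$ joins $R$ to $R\cup S$, then neither graph has such a pair. Otherwise, let $k$ be the number of components of $F[S]$. There are $2^k$ pairs in $F\times K_2$, whereas in $F\sqcup F$ there are $2^k$ if $F[S]$ is bipartite and none if it is not. Hence, $\blambda$ is valid.

\step{Attaching trees}
From now on, let $q\ge3$ and suppose for a contradiction that $\blambda$ is valid. For a rooted tree $T$, let $\lambda_i^T$ be the total weight of its semiproper colourings in which the root has colour $i$. Attaching a copy of $T$ by its root to every vertex of $G$ shows that $\blambda^T$ is valid. Let $\Lambda$ be the closure of the set of positive multiples of the vectors $\blambda^T$. Then $\blambda\in\Lambda$ and every vector in $\Lambda$ is valid.

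For $a,b\in\Lambda$ with $\norm{b}_1\defeq\sum_{i=0}^qb_i>0$, define $a*b$ by
\[
    (a*b)_0\defeq a_0
    \quad\text{and}\quad
    (a*b)_i\defeq a_i\bigl(1-b_i/\norm{b}_1\bigr),\quad1\le i\le q.
\]
Joining the roots of $T$ and $T'$ by an edge, and keeping the root of $T$, gives a tree whose vector is proportional to $\blambda^T*\blambda^{T'}$. Thus, $a*b\in\Lambda$.

\step{The case $\lambda_0=0$}
Normalise $\blambda$ to a probability vector $p$ on $[q]$, and repeatedly replace $p$ by the normalisation of $p*p$. Since
\[
    p_i(1-p_i)-p_j(1-p_j)=(p_i-p_j)(1-p_i-p_j),
\]
the order of the coordinates is preserved. The ratio $p_{\max}/p_{\min}$ is therefore multiplied in each step by $(1-p_{\max})/(1-p_{\min})\le1-(p_{\max}-p_{\min})$. As the ratio stays at least $1$, the difference $p_{\max}-p_{\min}$ tends to zero. Hence, $(0,1,\dots,1)\in\Lambda$, contradicting Theorem~\ref{thm:false}.

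\step{The case $\lambda_0>0$}
Assume that $\lambda_0=1$. Let $\ell_1<\dots<\ell_r$ be the distinct values among $\lambda_1,\dots,\lambda_q$, and let $S_j\defeq\{i\in[q]:\lambda_i=\ell_j\}$. We show by induction on $j$ that, for every $\theta\in[0,1]$, the set $\Lambda$ is closed under multiplying the coordinates in $S_j$ by $\theta$.

By the induction hypothesis, $\Lambda$ contains the vector $\blambda'$ obtained from $\blambda$ by setting the coordinates in $S_1\cup\dots\cup S_{j-1}$ to zero. Applying $a\mapsto a*\blambda$ to it $n$ times gives $b\in\Lambda$ with $b_0=1$ and $b_i=\lambda_i'(1-\lambda_i/\norm{\blambda}_1)^n$ for $i\in[q]$. As $n\to\infty$, the common value $\eta_n>0$ of $b_i/\norm{b}_1$ on $S_j$ tends to zero, and $b_i/\norm{b}_1=o(\eta_n)$ for $i\in[q]\setminus S_j$. For $\theta>0$, applying $a\mapsto a*b$ exactly $\lfloor\eta_n^{-1}\log(1/\theta)\rfloor$ times multiplies the coordinates in $S_j$ by $\theta+o(1)$ and all the others by $1+o(1)$. As $\Lambda$ is closed, this completes the induction, including the case $\theta=0$.

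It follows that $(1,\ell,\dots,\ell)$ is valid, where $\ell\defeq\ell_1>0$. Consider a random semiproper colouring of $K_{m,n}$ with these weights, where $n\to\infty$ and $m/n\to c\defeq(1+\ell)/(1+(q-1)\ell)$. Call the part of size $m$ the left part. The colourings in which a given set of $a$ proper colours, and no other proper colour, appears on the left have total weight at most
\[
    (1+a\ell)^m\bigl(1+(q-a)\ell\bigr)^n,
\]
and for $a=1$ this bound is attained up to a factor of $1-o(1)$. The function $a\mapsto c\log(1+a\ell)+\log(1+(q-a)\ell)$ is strictly concave and has a critical point at $a=1$. With probability $1-o(1)$, exactly one proper colour therefore appears on the left. This colour is uniformly distributed. In the limit, any fixed number of left vertices receive it independently with probability $\ell/(1+\ell)$, and receive the free colour otherwise.

Given a graph $G$, replace each vertex by a copy of $K_{m,n}$ and each edge by $k$ edges between the left parts of the corresponding copies, so that the new edges are pairwise vertex-disjoint. The double cover of the resulting graph arises from $G\times K_2$ in the same way. Letting $n\to\infty$ shows that~\eqref{eq:swap} holds for the $q\times q$ matrix with diagonal entries $(1-\ell^2/(1+\ell)^2)^k$ and all other entries equal to $1$. Letting $k\to\infty$ gives~\eqref{eq:zhao} for every $G$, contradicting Theorem~\ref{thm:false}.
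\end{proof}

The antiferromagnetic Potts model is the $q\times q$ matrix $H_{q,\theta}$ with diagonal entries $\theta\in[0,1)$ and all other entries equal to $1$.

\begin{proposition}\label{prop:potts}
For every $q\ge3$ and $0\le\theta<1$, there are graphs $G$ of arbitrarily large girth such that $\hom(G,H_{q,\theta})^2>\hom(G\times K_2,H_{q,\theta})$.
\end{proposition}

\begin{proof}
Let $G_0$ violate~\eqref{eq:zhao} and let $\ell\ge3$ be odd. The matrix $H_{q,\theta}$ acts on $\RR_0^q$ as the negative scalar $\theta-1$, so its $\ell$-th power is a positive multiple of $H_{q,\theta'}$ for some $\theta'\in[0,1)$. Replace each edge of $G_0$ by $k$ internally disjoint paths of length $\ell$. This operation commutes with taking the double cover and gives a graph $G$ of girth at least $2\ell$. The ratio of the two sides of~\eqref{eq:swap} for $G$ and $H_{q,\theta}$ equals the ratio for $G_0$ and $H_{q,(\theta')^k}$. As $k\to\infty$, this tends to the ratio for $G_0$ and $K_q$, which is greater than $1$.
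\end{proof}

\section{Concluding remarks}

\paragraph{The degree threshold.}
Let $\Delta^*(q)$ be the smallest maximum degree of a graph that violates~\eqref{eq:zhao}. We have shown that $q/c_2<\Delta^*(q)\le100q+1$ for large $q$, without attempting to optimise either constant. It would be interesting to know whether $\Delta^*(q)/q$ converges and, in particular, whether~\eqref{eq:zhao} holds for all $q\ge\Delta(G)+1$. Our proof of Theorem~\ref{thm:false} passes through several limits and gives no explicit bound on the order of a counterexample. A small example for $q=3$ would also be of interest.

\paragraph{Vertex-dependent fugacities.}
The lower bounds in~\cite{LS26a,LS26b} allow each vertex of $G$ to have its own fugacities. With at most two proper colours, the proof in Section~\ref{sec:semiproper} gives the swapping inequality in the same generality. With three, this stronger version fails already for a triangle: with the lists $\{1,2\}$, $\{2,3\}$, and $\{1,3\}$, both the triangle and its double cover have exactly two list colourings. This example does not yield Theorem~\ref{thm:false}, since the usual way to impose lists is to attach a clique, and the clique does not survive in the double cover.

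\paragraph{Edge-weighted models.}
Theorem~\ref{thm:classification} settles the antiferromagnetic models with arbitrary vertex weights and edge weights in $\{0,1\}$. By Proposition~\ref{prop:potts}, the inequality~\eqref{eq:swap} also fails for antiferromagnetic matrices arbitrarily close to the all-ones matrix, for which it is an equality. A classification of all edge-weighted antiferromagnetic graphs that satisfy~\eqref{eq:swap} therefore cannot depend on their supports alone, and we leave it as an open problem.

\begin{thebibliography}{SSSZ20}

\bibitem[Csi16]{Csi16}
P.~Csikv\'ari. \emph{Extremal regular graphs: the case of the infinite regular tree}. 2016. arXiv:1612.01295.

\bibitem[Dob96]{Dob96}
R.~L. Dobrushin. \emph{Estimates of semi-invariants for the Ising model at low temperatures}. Topics in Statistical and Theoretical Physics, Amer. Math. Soc. Transl. Ser.~2, 177 (1996), 59--81.

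\bibitem[EW90]{EW90}
R.~S. Ellis and K.~Wang. \emph{Limit theorems for the empirical vector of the Curie--Weiss--Potts model}. Stochastic Process. Appl. 35 (1990), 59--79.

\bibitem[FH91]{FH91}
W.~Fulton and J.~Harris. \emph{Representation Theory: A First Course}. Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[GT04]{GT04}
D.~Galvin and P.~Tetali. \emph{On weighted graph homomorphisms}. Graphs, Morphisms and Statistical Physics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 63 (2004), 97--104.

\bibitem[Kah01]{Kah01}
J.~Kahn. \emph{An entropy approach to the hard-core model on bipartite graphs}. Combin. Probab. Comput. 10 (2001), 219--237.

\bibitem[KP86]{KP86}
R.~Koteck\'y and D.~Preiss. \emph{Cluster expansion for abstract polymer models}. Comm. Math. Phys. 103 (1986), 491--498.

\bibitem[LOS25]{LOS25}
J.~Lee, J.~Oh, and J.~Seo. \emph{Counting homomorphisms in antiferromagnetic graphs via Lorentzian polynomials}. 2025. arXiv:2506.13659.

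\bibitem[LS26a]{LS26a}
J.~Lee and J.~Seo. \emph{Lower bounds for multivariate independence polynomials and their generalisations}. 2026. arXiv:2602.02450.

\bibitem[LS26b]{LS26b}
J.~Lee and J.~Seo. \emph{Antiferromagnetic models are clique-minimizing}. 2026. arXiv:2608.17920.

\bibitem[SSSZ20]{SSSZ20}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao. \emph{A reverse Sidorenko inequality}. Invent. Math. 221 (2020), 665--711.

\bibitem[SG73]{SG73}
B.~Simon and R.~B. Griffiths. \emph{The $(\phi^4)_2$ field theory as a classical Ising model}. Comm. Math. Phys. 33 (1973), 145--164.

\bibitem[Sly10]{Sly10}
A.~Sly. \emph{Computational transition at the uniqueness threshold}. Proceedings of the 51st IEEE Symposium on Foundations of Computer Science (2010), 287--296.

\bibitem[Sok01]{Sok01}
A.~D. Sokal. \emph{Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions}. Combin. Probab. Comput. 10 (2001), 21--77.

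\bibitem[Zha10]{Zha10}
Y.~Zhao. \emph{The number of independent sets in a regular graph}. Combin. Probab. Comput. 19 (2010), 315--320.

\bibitem[Zha11]{Zha11}
Y.~Zhao. \emph{The bipartite swapping trick on graph homomorphisms}. SIAM J. Discrete Math. 25 (2011), 660--680. arXiv:1104.3704.

\bibitem[Zha17]{Zha17}
Y.~Zhao. \emph{Extremal regular graphs: independent sets and graph homomorphisms}. Amer. Math. Monthly 124 (2017), 827--843.

\end{thebibliography}

\end{document}
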